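\documentclass[hidelinks,10pt]{article}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}
\renewcommand\labelenumi{(\roman{enumi})}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bS}{\mathbb S}
\newcommand{\bT}{\mathbb T}
\newcommand{\bV}{\mathbb V}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fa}{\mathfrak a}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Man}{\mathsf{MAN}}
\newcommand{\Sub}{\mathsf{SUB}}
\newcommand{\ba}{\mathrm{bas}}
\newcommand{\ve}{\mathrm{ver}}

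\title{The classification of tangent structures\\ on smooth manifolds and their submersions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Tangent categories were introduced to axiomatize the tangent bundle of a smooth manifold. We determine how far the axioms characterize it, by classifying all tangent structures on the category of smooth manifolds. Apart from the trivial one, they correspond exactly to the finite-dimensional real Lie algebras. The structure attached to $\g$ sends $M$ to $TM\times\g$, and its canonical flip is twisted by the bracket. In particular, the usual structure is the only non-trivial one which preserves the terminal object. We assume neither negatives, nor scalar multiplication, nor locality, nor preservation of products. We then classify all the ways of making the fibration of submersions into a tangent fibration: each is either a reduced Grothendieck construction or is given by an extension of Lie algebras. For this fibration, we thereby identify exactly what is lost in passing to the fibres.
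\end{abstract}

\tableofcontents

\section{Introduction}
In algebraic topology, the Eilenberg--Steenrod axioms determine the ordinary homology of finite complexes once its value on the point is known. The subject of this paper is a uniqueness theorem of the same kind for the tangent bundle.

The axioms in question were proposed by Rosick\'y~\cite{Ros} and generalized by Cockett and Cruttwell~\cite{CC14}. A tangent structure on a category consists of an endofunctor $S$, a structure of commutative monoid on each $SM$ over $M$, a vertical lift $S\Rightarrow S^2$, and a canonical flip $S^2\Rightarrow S^2$. The axioms mention neither real numbers nor open sets. Nevertheless, they support a theory of vector fields, vector bundles, and connections. One would like to know whether, on the category $\Man$ of smooth manifolds itself, they single out the example from which they were abstracted.

Partial answers are available. If one assumes that $S$ is local and preserves products, the theorem of Eck, Kainz--Michor, and Luciano~\cite{Eck,KM,Luc} says that $S$ is a Weil functor. Schwarz~\cite{Sch} showed that if $\dim SM=a\dim M$ for a constant $a$, then $a$ is $1$ or $2$. In algebraic geometry, Lanfranchi and Lemay~\cite{LL} classified the \emph{representable} tangent structures on affine schemes. Each of these results rests on a hypothesis which is not among the axioms.

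Our first goal is a classification with no additional hypothesis. To each finite-dimensional real Lie algebra $\g$ we attach a tangent structure $\bT^\g$ on $\Man$, with tangent bundle $TM\times\g$. Theorem~\ref{thm:main} states that \emph{every non-trivial tangent structure on $\Man$ is isomorphic to $\bT^\g$, for a Lie algebra $\g$ unique up to isomorphism}. It also describes all morphisms between these structures. The Lie algebra is the tangent bundle of the point. Thus the axioms characterize the usual tangent bundle up to a choice of coefficients.

The main difficulty comes at the start. A bundle of commutative monoids in $\Man$ need not be a submersion, its fibres need not be groups, and $SM$ could depend on the global topology of $M$. The last possibility does occur if we only allow manifolds with finitely generated first homology: there, $M\times H_1(M;\Z)\otimes\R/\Z$ defines a tangent structure (Example~\ref{ex:torus}). We exclude it by testing $S$ on manifolds of infinite topological type. We then use the vertical lift to linearize a cut-off logarithm, and prove that the result is a global inverse of the fibrewise exponential.

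Our second goal concerns fibrations. Cockett and Cruttwell~\cite{CC18} defined tangent fibrations and equipped their fibres with tangent structures. Lanfranchi~\cite{Lan} showed how to glue such fibres back together, by the \emph{reduced Grothendieck construction}, and observed on the fibration of display maps that this need not recover the original structure. He obtained an equivalence by regarding tangent fibrations as tangent objects in the $2$-category of fibrations. This leaves the problem of finding the tangent objects which lie over a given fibration, and hence of measuring the loss.

We solve this problem for the display fibration of differential geometry, the fibration of submersions. Theorem~\ref{thm:fib} states that \emph{every tangent fibration structure on it is either a reduced Grothendieck construction or is induced by a surjective homomorphism of Lie algebras}. The paper~\cite{Lan} closes by asking about duals of tangent fibrations. For submersions, we show that the dual fibration admits no tangent fibration structure with a non-trivial fibre.

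Several ingredients have precedents. The space $TM\times\g$ is the Atiyah algebroid of a trivial principal bundle. The encoding of a Lie algebroid by a flip, with the braid relation in the role of the Jacobi identity, is due to Burke and MacAdam~\cite{BM,Mac}. Once $SM$ is known to be a vector bundle, our methods are those of the theory of natural bundles~\cite{KMS}. In particular, Lemma~\ref{lem:regular} is an automatic regularity statement of the kind discovered by Epstein and Thurston~\cite{ET}, and Lemma~\ref{lem:total} parallels Mikulski's description of product-preserving functors on fibred manifolds~\cite{Mik}. We give direct proofs of the cases we need.

\subsection{Outline}
Section~\ref{sec:background} recalls tangent categories and tangent fibrations, and Section~\ref{sec:lie} constructs the structures $\bT^\g$. In Section~\ref{sec:vb} we prove that every abstract tangent bundle on $\Man$ is a vector bundle. Section~\ref{sec:class} contains the classification for manifolds and Section~\ref{sec:fib} the one for submersions. Section~\ref{sec:end} collects the conclusions and some open questions.

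\subsection{Notation}
Manifolds are Hausdorff, second countable, without boundary, and possibly empty. Their components may have different dimensions, provided these are bounded. The proofs of Theorems~\ref{thm:main} and~\ref{thm:fib} apply unchanged if all components are required to have the same dimension. The point is denoted by $\ast$ and the map to it by $!$. Vector spaces and Lie algebras are real and finite-dimensional. The letter $T$ always denotes the usual tangent bundle functor, while $S$ denotes an arbitrary one. Composition is written in functional order.

\section{Background}\label{sec:background}
We collect here the definitions we need. The references are~\cite{CC14} for tangent categories and~\cite{CC18,Lan} for tangent fibrations.

\subsection{Tangent structures}
An \textbf{additive bundle} is a morphism $E\to M$ whose fibre powers $E_n$ exist, equipped with the structure of a commutative monoid over $M$. In $\Man$, a smooth map into $E_n$ is an $n$-tuple of smooth maps into $E$ with a common projection. Thus each fibre $E_x$ is a commutative monoid, with zero $0_x$, and sums of smooth maps are smooth. We do not assume that $E_n$ is a submanifold of $E^n$.

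\begin{definition}
A \textbf{tangent structure} $\bS=(S,p,z,s,l,c)$ on a category consists of an endofunctor $S$ and natural transformations
\[
p\colon S\Rightarrow\id,\quad z\colon\id\Rightarrow S,\quad s\colon S_2\Rightarrow S,\quad l\colon S\Rightarrow S^2,\quad c\colon S^2\Rightarrow S^2,
\]
subject to the following axioms.
\begin{description}
\item[additive structure] The triple $(p,z,s)$ is an additive bundle, whose fibre powers $S_n$ are preserved by all iterates of $S$.
\item[additivity] The pair $(z,l)$ is a morphism of additive bundles from $p$ to $Sp$, and $(\id,c)$ is one from $Sp$ to $p_S$.
\item[coherence] We have $c\circ c=\id$, $c\circ l=l$, and
\begin{align}
Sl\circ l&=l_S\circ l,\label{eq:ll}\\
c_S\circ Sc\circ l_S&=Sl\circ c,\label{eq:lc}\\
Sc\circ c_S\circ Sc&=c_S\circ Sc\circ c_S.\label{eq:cc}
\end{align}
\item[universality] The map $\nu=Ss\circ\langle l\pi_1,z_S\pi_2\rangle\colon S_2\Rightarrow S^2$ exhibits $S_2$ as the pullback of $Sp$ along $z$.
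\end{description}
A \textbf{morphism} $\bS\to\tilde\bS$ of tangent structures is a natural morphism of additive bundles $\alpha\colon S\Rightarrow\tilde S$ over the identity, such that $\alpha^{(2)}l=\tilde l\alpha$ and $\alpha^{(2)}c=\tilde c\alpha^{(2)}$, where $\alpha^{(2)}=\tilde S\alpha\circ\alpha_S$. We call $\bS$ \textbf{trivial} if $p$ is invertible, that is, if $\bS$ is isomorphic to the structure in which everything is an identity.
\end{definition}

\begin{remark}\label{rem:lift}
Since $cl=l$, the lift is also additive from $p$ to $p_S$. Since $p_S\nu=\pi_2$ and $\nu(v,0)=l(v)$, universality implies that $l$ is monic, and that a morphism $\xi$ into $S^2M$ factors through $l$ exactly when $p_S\xi$ and $Sp\circ\xi$ factor through $z$. By~\eqref{eq:lc}, $Sl$ is monic too.
\end{remark}

\subsection{Tangent fibrations}
\begin{definition}
A \textbf{tangent fibration structure} on a fibration $\Pi\colon\mathbb X'\to\mathbb X$ is a pair $(\bS,\bS')$ of tangent structures on $\mathbb X$ and $\mathbb X'$, strictly preserved by $\Pi$, such that $S'$ preserves cartesian morphisms. An \textbf{isomorphism} of such structures is a pair $(\alpha,\alpha')$ of isomorphisms of tangent structures with $\alpha'$ over $\alpha$.
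\end{definition}

By~\cite[Theorem~5.3]{CC18}, each fibre of a tangent fibration has a tangent structure with tangent bundle functor $z^*S'$. Its structure maps are induced by those of $\bS'$, and it is preserved up to isomorphism by the substitution functors. The base tangent category together with this family is the associated \textbf{indexed tangent category}~\cite{Lan}.

\section{Tangent structures from Lie algebras}\label{sec:lie}
In this section we construct the examples. We carry out the calculations in slightly greater generality, since they will also serve in the classification.

For a vector space $G$, let $T^G$ be the functor $T^GM=TM\times G$, $T^Gf=Tf\times\id$, regarded as a vector bundle over $M$. Write $S=T^G$ in this section. If $V$ is a vector space and $\fa=V\oplus G$, then
\[
SV=V\times\fa,\qquad S^2V=V\times\fa^3,\qquad S^3V=V\times\fa^7.
\]
We usually omit the base point $x\in V$. A point of $S^2V$ is written $(a,b,w)$, where $a$ is its image under $p_S$, $b$ is its image under $Sp$, and $w$ is the derivative of $a$. The sum for $Sp$ adds the coordinates $(a,w)$ and the sum for $p_S$ adds $(b,w)$. A point of $S^3V$ is written $(a,b,d;P,Q,R;t)$. Here $(a,b,P)$ is the underlying point of $S^2V$, $d$ is the new direction, and $Q,R,t$ are the derivatives of $a,b,P$.

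Natural transformations between iterates of $T^G$ are determined by their components at vector spaces, since these serve as charts.

\begin{lemma}\label{lem:natural}
Consider families of maps indexed by vector spaces $V$ and points $x\in V$, natural with respect to affine maps.
\begin{enumerate}
\item Every such family of linear maps $V\oplus G\to V\oplus G'$ has the form $(u,g)\mapsto(\mu u,\psi g)$, with $\mu\in\R$ and $\psi\colon G\to G'$ linear.
\item Every such family of skew bilinear operations on $V\oplus G$ has the form
\begin{equation}\label{eq:beta}
\beta\big((u,g),(u',g')\big)=\big(\chi(g)u'-\chi(g')u,\ [g,g']\big),
\end{equation}
with $\chi\in G^*$ and $[\ ,\ ]$ a skew bilinear operation on $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
Translations show that the family is independent of $x$. The map $V\to0$ shows that its second component does not involve $V$. Dilations show that its first component is homogeneous of degree one in the variables from $V$. Finally, a natural linear endomorphism of $V$ is a scalar, because every vector is the image of $1$ under a linear map $\R\to V$.
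\end{proof}

Consider the following lift and flip:
\begin{equation}\label{eq:model}
l(a)=(0,0,a),\qquad c(a,b,w)=\big(b,a,w+\beta(a,b)\big).
\end{equation}

\begin{lemma}\label{lem:flip}
Let $l$ be as in~\eqref{eq:model}.
\begin{enumerate}
\item A smooth involution $c$ of $S^2V$ which is additive from $Sp$ to $p_S$ and satisfies $cl=l$ has the form~\eqref{eq:model}, with $\beta$ skew and bilinear at each base point.
\item If $\beta$ is given by~\eqref{eq:beta}, then~\eqref{eq:lc} holds for all $V$ if and only if $\chi=0$.
\item If $\chi=0$, then~\eqref{eq:cc} holds if and only if $[\ ,\ ]$ satisfies the Jacobi identity.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Being an involution, $c$ is also additive from $p_S$ to $Sp$. So $c(a,b,w)=(b,a,C(a,b,w))$, where $C$ is additive in $(a,w)$ and in $(b,w)$, and $C(0,0,w)=w$. Hence $C(a,b,w)=w+C(a,b,0)$. The last term is biadditive and smooth, so bilinear. It is skew because $c^2=\id$.

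(ii) Extend $\chi$ and the bracket to $\fa$ through the projection onto $G$. We have
\begin{align*}
Sl(a,b,w)&=(0,0,b;\,a,0,0;\,w),\\
l_S(a,b,w)&=(a,0,0;\,0,0,b;\,w),\\
Sc(a,b,d;P,Q,R;t)&=\big(b,a,d;\,P+\beta(a,b),R,Q;\,t+\beta(Q,b)+\beta(a,R)\big),\\
c_S(a,b,d;P,Q,R;t)&=\big(a,d,b;\,Q,P,R+\beta(b,d);\,t+\chi(b)Q-\chi(d)P\big).
\end{align*}
The last line is~\eqref{eq:model} for the vector space $SV$, applied to $(b,P)$, $(d,Q)$, and $(R,t)$. The left side of~\eqref{eq:lc} therefore sends $(a,b,w)$ to
\[
\big(0,0,a;\,b,0,0;\,w+\beta(a,b)+\chi(a)b\big),
\]
and the right side gives the same expression without $\chi(a)b$.

(iii) Both sides of~\eqref{eq:cc} send $(a,b,d;P,Q,R;t)$ to a point of the form
\[
\big(d,b,a;\,R+[b,d],Q+[a,d],P+[a,b];\,t+[a,R]+[P,d]+J\big).
\]
On the left $J=[[a,b],d]+[b,[a,d]]$, and on the right $J=[a,[b,d]]$.
\end{proof}

\begin{proposition}\label{prop:exist}
For every Lie algebra $\g$ there is a tangent structure $\bT^\g$ on $\Man$ whose tangent bundle functor is $T^\g$ and whose lift and flip are given in charts by~\eqref{eq:model}, with $\beta((u,g),(u',g'))=(0,[g,g'])$.
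\end{proposition}
\begin{proof}
We have $S^2M=T^2M\times\g^3$ naturally in $M$. The maps $l$ and $c$ are the products of the usual lift and flip with maps $\g\to\g^3$ and $\g^3\to\g^3$ independent of $M$. So they are globally defined and natural. The functor $S$ preserves submersions and pullbacks along them, which gives the first axiom. Additivity, $c^2=\id$, $cl=l$, and~\eqref{eq:ll} are read off from the formulas, and Lemma~\ref{lem:flip} gives~\eqref{eq:lc} and~\eqref{eq:cc}. Finally, $\nu(w,a)=(a,0,w)$, which proves universality.
\end{proof}

For $\g=0$ this is the usual tangent structure $\bT$.

\section{Abstract tangent bundles are vector bundles}\label{sec:vb}
We now turn to an arbitrary tangent structure on $\Man$. Our aim in this section is to recover scalar multiplication and local triviality from the axioms.

\subsection{Exponentials and locality}
We need two facts which do not involve tangent structures. For an additive bundle $q\colon E\to M$ in $\Man$, let $L(E)$ be the kernel of $Tq$ along the zero section. It is a vector bundle over $M$, since $q$ is a submersion along any section.

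\begin{lemma}\label{lem:exp}
There is a smooth additive map $\exp\colon L(E)\to E$ over $M$ with the following properties.
\begin{enumerate}
\item For $X\in L_x(E)$, the curve $t\mapsto\exp(tX)$ is the only smooth homomorphism $\R\to E_x$ with initial velocity $X$. In particular, $\exp$ is natural for morphisms of additive bundles.
\item The map $\exp$ is a local diffeomorphism, and for a suitable bundle metric it is injective on $\{|X|<3\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $N\subseteq E$ be the open set on which $q$ is a submersion. The sum is smooth on the submanifold $E\times_MN$ of $E\times E$. Near $0_x$, the fibres of $N$ are therefore abelian local Lie groups depending smoothly on $x$, with inverses given by the implicit function theorem. Their exponentials are defined by the flows of invariant vector fields. They form a smooth map $e$ on a fibrewise star-shaped neighbourhood of the zero section, with $e(X)=n\,e(X/n)$, and with $e(X+Y)=e(X)+e(Y)$ for small $X,Y$. Put $\exp X=n\,e(X/n)$ for large $n$. This is smooth and additive. Uniqueness in (i) holds for small $t$ in a local Lie group, and then for all $t$ by additivity.

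The differential of $\exp$ is invertible along the zero section. If $Y$ is a section of $L(E)$, then $\exp$ intertwines the diffeomorphisms given by adding $Y$ and adding $\exp Y$. So it is a local diffeomorphism everywhere. It lies over $M$ and is injective near each $0_x$, so any bundle metric, multiplied by a sufficiently large positive function, has the required property.
\end{proof}

The next lemma is the place where manifolds of infinite topological type enter.

\begin{lemma}\label{lem:local}
Let $F$ be any functor from pointed manifolds to finite-dimensional vector spaces. If $f,f'\colon(M,x)\to(N,y)$ agree near $x$, then $Ff=Ff'$.
\end{lemma}
\begin{proof}
Suppose that $f=f'$ on an open neighbourhood $U$ of $x$. For $k\geq1$ let $I_k=(k-\frac13,k+\frac13)$, and consider the open subset
\[
P=(U\times\R)\cup\bigcup_{k\geq1}(M\times I_k)\subseteq M\times\R,
\]
pointed at $(x,0)$. Let $r_0\colon P\to N$ be $r_0(m,t)=f'(m)$. Let $r_k(m,t)$ be $f(m)$ on $M\times I_k$ and $f'(m)$ elsewhere. These maps are smooth, as one checks on the displayed open cover. Choose a smooth function $\kappa$ on $M$ with $\kappa(x)=0$ and $\kappa=1$ outside $U$, and define pointed maps $i_j\colon M\to P$ by $i_j(m)=(m,j\kappa(m))$ for $j\geq 1$.

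Then $r_ki_j$ is $f$ if $j=k$ and $f'$ otherwise. With $A=Ff-Ff'$ we obtain
\[
(Fr_k-Fr_0)\circ Fi_j=\delta_{jk}A.
\]
So $A^{\oplus n}$ factors through $FP$, and $n\operatorname{rank}A\leq\dim FP$ for every $n$. Hence $A=0$.
\end{proof}

Every germ of a pointed smooth map extends to a global one, by means of a chart and a cut-off function. Thus $F$ is a functor on germs, and $F(M,x)\cong F(\R^m,0)$ when $M$ has dimension $m$ at $x$.

\subsection{Linearization by the vertical lift}
Fix a tangent structure $\bS$ on $\Man$ and a manifold $M$, and put $E=SM$. Let $f\colon E\to E$ be a smooth map over $M$ which preserves the zero section. Both $p_S$ and $Sp$ send $Sf(lv)$ to $0_{pv}$. By Remark~\ref{rem:lift} there is a unique smooth map $Df\colon E\to E$ over $M$ with
\[
l\circ Df=Sf\circ l.
\]
We call it the \textbf{linearization} of $f$. We write $0$ for the map $zp$.

\begin{lemma}\label{lem:D}
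Linearization has the following properties.
\begin{enumerate}
\item The map $Df$ is additive. Moreover $D\id=\id$, $D0=0$, and $D(f+f')=Df+Df'$.
\item $DDf=Df$.
\item If $m\colon E_2\to E$ is smooth, lies over $M$, and satisfies $m(v,0)=m(0,v)=0$, then $v\mapsto m(v,v)$ has linearization $0$.
\item Let $F\colon E_{n+1}\to E$ be smooth and over $M$, with $F(u,0)=0$ for $u\in E_n$. There is a smooth $F'\colon E_{n+1}\to E$ such that, for every smooth section $\sigma$ of $E_n$, the linearization of $v\mapsto F(\sigma(pv),v)$ is $v\mapsto F'(\sigma(pv),v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The maps $l$ and $Sf$ are additive for $p_S$, and $l$ is injective, so $Df$ is additive. Clearly $D\id=\id$, and $D0=0$ because $S(zp)\circ l=Sz\circ zp=lzp$. Finally, additivity of $l$ for $Sp$ gives
\[
S(f+f')\circ l=Ss\circ\langle l\,Df,l\,Df'\rangle=l\circ(Df+Df').
\]

(ii) Put $h=Df$. By~\eqref{eq:ll} and the naturality of $l$,
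\[
Sl\circ Sh\circ l=S^2f\circ Sl\circ l=S^2f\circ l_S\circ l=l_S\circ Sf\circ l=l_S\circ l\circ h=Sl\circ l\circ h.
\]
Since $Sl$ is monic, $Dh=h$.

(iii) Let $\Delta,i_1,i_2\colon E\to E_2$ be the diagonal and the two axes. For $v\in E_x$, in the monoid $S_{(0_x,0_x)}E_2$ we have
\[
S\Delta(lv)=Si_1(lv)+Si_2(lv).
\]
Indeed, this holds after applying $S\pi_1$ and $S\pi_2$, which are additive and jointly injective. Now apply $Sm$ and use $mi_1=mi_2=0$.

(iv) Since $S$ preserves fibre powers of $E$, the expression $SF\langle z_Su_1,\dots,z_Su_n,lv\rangle$ defines a smooth map $E_{n+1}\to S^2M$. Both of its projections are zero, so it equals $lF'$ for a smooth $F'$. The claim follows from $S(\sigma_ip)(lv)=S\sigma_i(0_{pv})=z_S\sigma_i(pv)$.
\end{proof}

\begin{theorem}\label{thm:vb}
For every tangent structure on $\Man$ and every manifold $M$, the map $\exp\colon L(SM)\to SM$ is a diffeomorphism. Thus $SM$ is a vector bundle whose addition is $s$, and every $Sf$ is fibrewise linear.
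\end{theorem}
\begin{proof}
Choose a metric as in Lemma~\ref{lem:exp}, and a smooth function $\kappa$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The set $\exp\{|X|\leq2\}$ is closed in $E$, since the disc bundle is proper over $M$. We can therefore define a smooth map $\varphi\colon E\to L(E)$ over $M$ by
\[
\varphi(\exp X)=\kappa(|X|)X\quad\text{for }|X|<3,
\]
and by zero elsewhere. For $t\in\R$ put $f_t=\exp\circ\,(t\varphi)$ and $a_t=Df_t$. By Lemma~\ref{lem:D}(i), $a_0=0$ and $a_{t+t'}=a_t+a_{t'}$.

\emph{Step 1: $a_t$ depends smoothly on $t$.} The bundle $L(E)$ is spanned by finitely many sections $\sigma_1,\dots,\sigma_n$. We normalize them so that $\sum|\sigma_i|^2=1$ on the components of $M$ where $L(E)$ has positive rank. For $u_1,\dots,u_n,v\in E_x$ define
\[
F(u_1,\dots,u_n,v)=\exp\Big(\sum_i\langle\varphi(u_i),\sigma_i(x)\rangle\,\varphi(v)\Big).
\]
For $|t|\leq1$ we have $f_t(v)=F(\exp t\sigma_1(x),\dots,\exp t\sigma_n(x),v)$; where the rank is zero, both sides vanish. By Lemma~\ref{lem:D}(iv), $a_t(v)$ is smooth in $(t,v)$ for $|t|<1$, and hence for all $t$ by additivity. Lemma~\ref{lem:exp}(i) now gives
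\[
a_t=\exp\circ\,(t\theta),
\]
where $\theta(v)=\frac{d}{dt}\big|_0a_t(v)$. The map $\theta\colon E\to L(E)$ is smooth.

\emph{Step 2: the remainder kills exponentials.} Put $r=\id+f_{-1}$ and $h=Dr$. Since $r+f_1=\id$, we have
\begin{equation}\label{eq:split}
\id=h+\exp\circ\,\theta.
\end{equation}
The map $r$ agrees with $zp$ on the open neighbourhood $U=\exp\{|X|<1\}$ of the zero section. Apply Lemma~\ref{lem:local} to the functor $(N,y)\mapsto L_y(SN)$. Together with Lemma~\ref{lem:exp}(i), it shows that $Sr$ and $S(zp)$ agree on every smooth one-parameter subgroup of $S_{0_x}E$. The curve $t\mapsto l(\exp tX)$ is such a subgroup. Hence $h\circ\exp=0$.

\emph{Step 3: the remainder vanishes.} Applying the additive map $h$ to~\eqref{eq:split} gives $h=h\circ h$. The set $Z=\{v:h(v)=0\}$ is closed. If $h(v)\in U$, then $h(v)=h(h(v))=0$ by Step~2. So $Z=h^{-1}(U)$ is also open. Consequently the map
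\[
m(v,w)=\begin{cases}h(v)&\text{if }w\notin Z,\\0&\text{if }w\in Z\end{cases}
\]
is smooth on $E_2$. It vanishes on both axes and $m(v,v)=h(v)$. By Lemma~\ref{lem:D}(ii) and (iii), $h=Dh=0$.

Therefore $\exp\circ\,\theta=\id$. Each $a_t$ is additive, so $\theta$ is additive by Lemma~\ref{lem:exp}(i). Thus $\theta\circ\exp$ is additive and smooth, hence fibrewise linear. It follows that $\exp(t\,\theta\exp X)=\exp\theta\exp(tX)=\exp(tX)$ for all $t$, and so $\theta\circ\exp=\id$. Finally, each $Sf$ is additive and smooth, hence fibrewise linear.
\end{proof}

\section{The classification of tangent structures on manifolds}\label{sec:class}
It remains to identify the vector bundle $SM$, and then the lift and the flip.

\subsection{The tangent bundle functor}
By a \textbf{vector bundle functor} we mean an endofunctor $S$ of $\Man$ with a natural projection making each $SM$ a vector bundle over $M$ and each $Sf$ fibrewise linear. Put $G=S\ast$. A point $x\colon\ast\to M$ gives a linear section $j_x=Sx\colon G\to S_xM$ of $S!$. So the kernel $KM$ of $S!$ is a subbundle of $SM$, which we call its \textbf{reduced part}, and there is a natural decomposition
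\[
S_xM=K_xM\oplus j_xG.
\]
We do not yet know that $j_x$ depends smoothly on $x$.

\begin{lemma}\label{lem:reduced}
For a non-trivial tangent structure on $\Man$, there is a natural isomorphism of vector bundles $\rho\colon K\Rightarrow T$.
\end{lemma}
\begin{proof}
Choose a non-zero $v_0\in S_{x_0}M_0$ and a smooth fibrewise linear function on $SM_0$ which takes the value $1$ on $v_0$. Together with $t\mapsto tv_0$, this exhibits $\R\to\ast$ as a retract of $SM_0\to M_0$ in the arrow category. A retract of a limit cone is a limit cone, so $S$ preserves the fibre powers of $\R\to\ast$. Therefore $K(\R^n)\cong(K\R)^n$.

Put $N=K_0\R$ and $d=\dim N$. By Lemma~\ref{lem:local}, $\dim S_xM=\dim G+d\dim_xM$ for every $M$ and $x$. The surjection $Sp\colon S_{0_x}(SM)\to S_xM$ thus has a kernel of dimension $d\dim S_xM$. By Remark~\ref{rem:lift}, $l$ identifies this kernel with $S_xM$. Taking $(M,x)=(M_0,x_0)$ gives $d=1$; this is a form of Schwarz's dimension count~\cite{Sch}. Fix an isomorphism $N\cong\R$.

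Let $\mathfrak m_x\subseteq C^\infty(M)$ be the ideal of $x$. For $v\in K_xM$ and $f\in\mathfrak m_x$, put $v(f)=Kf(v)\in N$. A pointed map $\R^2\to\R$ induces a linear map $N^2\to N$, which is determined by the restrictions of the map to the two axes. Applying this to addition and multiplication gives
\[
v(f+f')=v(f)+v(f'),\qquad v(ff')=0.
\]
Sending $t\in\R$ to the action on $N$ of multiplication by $t$ thus defines a unital ring endomorphism of $\R$, which must be the identity. So $v$ defines a linear form on $\mathfrak m_x/\mathfrak m_x^2$, that is, a vector $\rho(v)\in T_xM$.

The map $\rho$ is natural and fibrewise linear. It is bijective at $(\R^n,0)$, and hence everywhere by Lemma~\ref{lem:local}. For $f\in C^\infty(M)$, the number $df(\rho v)$ is the image of $(Kf(v),0_{f(pv)})\in K(\R^2)$ under the map induced by subtraction. This is smooth in $v$, so $\rho$ is smooth.
\end{proof}

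\begin{lemma}\label{lem:regular}
Let $S$ be a vector bundle functor with a natural isomorphism of vector bundles $\rho\colon K\Rightarrow T$. Extend $\rho$ by zero on each $j_xG$. Then $(\rho,S!)\colon S\Rightarrow T^G$ is a natural isomorphism of vector bundles.
\end{lemma}
\begin{proof}
Only the smoothness of the extended $\rho$ needs proof. Since $Tf\circ\rho=\rho\circ Sf$ for all $f\colon M\to\R$, it suffices to treat $M=\R$. Fix $g\in G$, choose a smooth section $\sigma$ of $S\R$ with $S!\circ\sigma=g$, and let $\delta(t)=\rho(\sigma(t))\in T_t\R=\R$. The vector $j_tg$ differs from $\sigma(t)$ by the element of $K_t\R$ corresponding to $\delta(t)$. So it is enough to show that $\delta$ is smooth.

For smooth $f\colon\R\to\R$, the curve $Sf(\sigma(t))-\sigma(f(t))$ is smooth and lies in $K\R$. Hence
\begin{equation}\label{eq:delta}
t\mapsto f'(t)\delta(t)-\delta(f(t))\quad\text{is smooth.}
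\end{equation}
The bundle map $S(\R^2)\to S\R\times_GS\R$ is fibrewise bijective, so $(\sigma(t),\sigma(t'))$ is a smooth section of $S(\R^2)$. The same argument, applied to addition, shows that $\omega(t,t')=\delta(t+t')-\delta(t)-\delta(t')$ is smooth. Differentiating the identity
\[
\omega(t,t')+\omega(t+t',t'')=\omega(t,t'+t'')+\omega(t',t'')
\]
at $t''=0$ gives $\partial_2\omega(t,t')=\partial_2\omega(t+t',0)-\partial_2\omega(t',0)$. Let $b$ be the primitive of $\partial_2\omega(-,0)$ with $b(0)=\delta(0)$. Then $\omega(t,t')=b(t+t')-b(t)-b(t')$. Thus $\eta=\delta-b$ is additive, and it also satisfies~\eqref{eq:delta}.

If $\eta$ is not linear, it is unbounded on every neighbourhood of $0$. Choose $y_n$ with $|\eta(y_n)|\geq n$, tending to zero so fast that a sum of bump functions with disjoint supports gives a smooth $f$ with $f(2^{-n})=y_n$. Since $\eta(2^{-n})=2^{-n}\eta(1)$ is bounded, this contradicts~\eqref{eq:delta}. So $\eta$ is linear and $\delta$ is smooth.
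\end{proof}

\subsection{The vertical lift and the canonical flip}
The calculations of Section~\ref{sec:lie} now apply to every non-trivial tangent structure.

\begin{theorem}[Classification of tangent structures on smooth manifolds]\label{thm:main}
\leavevmode
\begin{enumerate}
\item Every tangent structure on $\Man$ is either trivial or isomorphic to $\bT^\g$ for a Lie algebra $\g$.
\item The morphisms $\bT^\g\to\bT^\h$ are the zero morphism and the maps $\id\times\psi$, for $\psi\colon\g\to\h$ a homomorphism of Lie algebras.
\end{enumerate}
In particular, the groupoid of non-trivial tangent structures on $\Man$ is equivalent to the groupoid of finite-dimensional real Lie algebras.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:natural}(i), a natural additive map $\alpha\colon T^G\Rightarrow T^{G'}$ has the form $(\mu,\psi)$. In coordinates,
\begin{equation}\label{eq:alpha}
\alpha^{(2)}(a,b,w)=(\alpha a,\alpha b,\mu\,\alpha w).
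\end{equation}

(i) Let $\bS$ be non-trivial. By Theorem~\ref{thm:vb} and Lemmas~\ref{lem:reduced} and~\ref{lem:regular}, we may assume that $S=T^G$, with its standard additive structure. By Remark~\ref{rem:lift} and Lemma~\ref{lem:natural}(i), $l(a)=(0,0,\Lambda a)$ for an invertible natural map $\Lambda=(\lambda,\psi)$. The last coordinates of $Sl(la)$ and $l_S(la)$ are $\Lambda^2a$ and $\lambda\Lambda a$. So~\eqref{eq:ll} gives $\Lambda=\lambda\,\id$ with $\lambda\neq0$. Transport $\bS$ along $\alpha=(\lambda^{-1},\id)$. By~\eqref{eq:alpha}, the lift becomes $l(a)=(0,0,a)$.

By Lemma~\ref{lem:flip}(i), the flip has the form~\eqref{eq:model}. Naturality of $c$ for affine maps and Lemma~\ref{lem:natural}(ii) show that $\beta$ has the form~\eqref{eq:beta}. By Lemma~\ref{lem:flip}(ii) and (iii), $\chi=0$ and the bracket makes $G$ into a Lie algebra $\g$. Hence $\bS=\bT^\g$.

(ii) By~\eqref{eq:alpha}, $\alpha$ commutes with the lifts if and only if $\mu\alpha=\alpha$, that is, $\alpha=0$ or $\mu=1$. The zero map commutes with the flips. For $\mu=1$, $\alpha$ does so if and only if $\psi[g,g']=[\psi g,\psi g']$.
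\end{proof}

\begin{corollary}\label{cor:unique}
Every tangent structure on $\Man$ has negatives and preserves open embeddings. A non-trivial one with $S\ast\cong\ast$ is isomorphic to the usual tangent structure, by a unique isomorphism. In particular, $\Man$ has exactly two Cartesian tangent structures up to isomorphism.
\end{corollary}

The following example shows that the global argument of Lemma~\ref{lem:local} cannot be avoided, even in the Cartesian case. It is in the spirit of the tangent structure on groups given by abelianization~\cite{ILV}.

\begin{example}\label{ex:torus}
Consider the full subcategory of $\Man$ on the manifolds with finitely generated first homology group. It is closed under finite products and under $T$. For connected $M$ in this subcategory, let $AM$ be the torus $H_1(M;\Z)\otimes\R/\Z$. Put $SM=M\times AM$ and $Sf=f\times Af$, and extend $S$ componentwise. The functor $A$ preserves products, and is canonically the identity on tori and their homomorphisms. So $S^nM=M\times(AM)^{2^n-1}$, and the formulas of Section~\ref{sec:lie}, with $\fa=AM$ and $\beta=0$, define a Cartesian tangent structure. It is trivial on Euclidean spaces, while the tangent bundle of the circle is a two-dimensional torus.
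\end{example}

\section{Tangent fibration structures on submersions}\label{sec:fib}
Let $\Sub$ be the category of submersions $q\colon E\to M$, not necessarily surjective, and commutative squares. The codomain functor $\Pi\colon\Sub\to\Man$ is a fibration, whose cartesian morphisms are the pullback squares. Its fibre over $\ast$ is again $\Man$. A tangent fibration structure on $\Pi$ thus has two invariants to which Theorem~\ref{thm:main} applies: the \textbf{base structure} $\bS$, and the \textbf{vertical structure} $\bV$ on the fibre over $\ast$. In this section we find all the remaining invariants.

\subsection{Two families of examples}
\begin{example}\label{ex:reduced}
Let each of $\bS$ and $\bV$ be trivial or of the form given in Proposition~\ref{prop:exist}. For a submersion $q\colon E\to M$, let $VE$ be $E$ if $\bV$ is trivial and $\ker(Tq)\times\h$ if $\bV=\bT^\h$. Applying $\bV$ to each fibre of $q$ in this way gives an indexed tangent category. Its \textbf{reduced Grothendieck construction}~\cite{Lan} is the tangent fibration structure $\mathrm{Red}(\bS,\bV)$ which sends $q$ to
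\[
SM\times_MVE\longrightarrow SM.
\]
Its iterates have total spaces $S^nM\times_MV^nE$, and its structure maps are those of $\bS$ and $\bV$ on the two factors. The axioms hold factor by factor, since $q$ is locally a product projection.
\end{example}

\begin{example}\label{ex:extension}
Let $\pi\colon\fk\to\g$ be a surjective homomorphism of Lie algebras with kernel $\h$. Send $q$ to the submersion
\[
Tq\times\pi\colon TE\times\fk\longrightarrow TM\times\g.
\]
Since $\id\times\pi$ is a morphism $\bT^\fk\to\bT^\g$, the structure maps of $\bT^\fk$ and $\bT^\g$ make this a tangent structure on $\Sub$. It preserves cartesian morphisms, because $T$ preserves pullbacks of submersions. We denote this tangent fibration structure by $\bT^\pi$. Its indexed tangent category is the same as that of $\mathrm{Red}(\bT^\g,\bT^\h)$. For $\fk=0$ it is the usual tangent fibration of submersions.
\end{example}

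\subsection{The classification}
Fix a tangent fibration structure $(\bS,\bS')$ on $\Pi$, and write $S'q\colon S'E\to SM$ for the image of $q\colon E\to M$. We may assume that $\bS$ is either $\bT^\g$ or the identity structure. In the second case we put $\g=0$, and all vectors called $u$ below are zero.

\begin{lemma}\label{lem:exact}
The map $S'E\to E$ is a vector bundle, and for $e\in E$ over $x$ there is a natural exact sequence
\[
0\longrightarrow V_e(E_x)\longrightarrow S'_eE\xrightarrow{\ S'q\ }S_xM\longrightarrow0.
\]
If $\bV$ is trivial, the structure is isomorphic to $\mathrm{Red}(\bS,\bV)$.
\end{lemma}
\begin{proof}
The domain functor $\Sub\to\Man$ has the left adjoint $N\mapsto\id_N$, so it preserves limits. Hence $S'E\to E$ is an additive bundle, and $S'q$ is a morphism of additive bundles. The inclusion of the fibre $E_x$ is cartesian, and so is its image under $S'$. Therefore $(S'q)^{-1}(0_x)=V(E_x)$.

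The submersion $S'q$ commutes with projections and zero sections, so its differential at $0_e$ is the sum of $T_eq$ and a map $L_e(S'E)\to S_xM$. The latter is thus surjective with kernel $V_e(E_x)$. By naturality, $\exp\colon L_e(S'E)\to S'_eE$ is the identity on this kernel and lies over the identity of $S_xM$. So it is injective. Given $\zeta\in S'_eE$, choose $X$ with the same image in $S_xM$. Then $\zeta+\exp(-X)=\exp Y$ for some $Y\in V_e(E_x)$, and $\zeta=\exp(X+Y)$. Thus $\exp$ is a bijective local diffeomorphism, which proves the first claim.

If $\bV$ is trivial, then $S'^nE\cong S^nM\times_ME$. All structure maps lie over those of $\bS$ and commute with the projections to $E$, which determines them.
\end{proof}

From now on let $\bV\cong\bT^\h$. The object $S'(\id_\ast)$ is a linear surjection $\pi\colon\fk\to\g$ with kernel $\h$.

\begin{lemma}\label{lem:total}
There are a number $\lambda\in\R$ and a natural isomorphism of vector bundles
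\[
S'E\cong\{(\xi,u,k)\in(TE\times_MTM)\times\fk\ :\ Tq(\xi)=\lambda u\},
\]
under which $S'q(\xi,u,k)=(u,\pi k)$. If $\bS$ is trivial, it is understood that $u=0$ and $\lambda=0$.
\end{lemma}
\begin{proof}
The total spaces of $S'(F\to\ast)$ form a vector bundle functor of $F$. Its reduced part is that of $V$, namely $T$. By Lemma~\ref{lem:regular} it is $T^\fk$. The morphism from $q$ to $E\to\ast$ therefore gives a natural linear map $(\xi,k)\colon S'E\to TE\times\fk$, and $S'q$ has the form $(u,\pi k)$. On the kernel $T_eE_x\oplus\h$ of $S'q$, the map $(\xi,k)$ is the inclusion. Hence $(\xi,u,k)$ is injective.

The kernel of $u$ on $S'_eE$ is the sum of $T_eE_x$ and the copy of $\fk$ induced by the point $e\colon\id_\ast\to q$. The map $Tq\circ\xi$ vanishes on both. So $Tq\circ\xi=\lambda u$ for an endomorphism $\lambda$ of $T_xM$, unique when $\bS$ is non-trivial. Naturality along $q\to\id_M$ shows that $\lambda$ depends only on $(M,x)$. It is natural in $(M,x)$, so it is a scalar by Lemma~\ref{lem:natural}(i). By Lemma~\ref{lem:exact}, the two bundles in the statement have the same rank.
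\end{proof}

\begin{theorem}[Classification of tangent fibration structures on submersions]\label{thm:fib}
Every tangent fibration structure on $\Pi\colon\Sub\to\Man$ is isomorphic to a member of exactly one of the following families:
\begin{enumerate}
\item $\mathrm{Red}(\bS,\bV)$, for tangent structures $\bS$ and $\bV$ on $\Man$;
\item $\bT^\pi$, for a surjective homomorphism of Lie algebras $\pi\colon\fk\to\g$.
\end{enumerate}
The pair $(\bS,\bV)$ in (i), and the homomorphism $\pi$ in (ii), are unique up to isomorphism.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:exact} we may assume that $\bV\cong\bT^\h$ and use Lemma~\ref{lem:total}. Every submersion is locally a linear projection $B\times F\to B$, so it suffices to determine $l'$ and $c'$ on these objects.

\emph{Coordinates.} Write $\xi=(\lambda u,v)$ with $v\in F$. Then $S'E=E\times\fa$, where $\fa$ is the space of triples $(u,v,k)$. A morphism $(x,y)\mapsto(f(x),\tilde f(x,y))$ acts by
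\begin{equation}\label{eq:rule}
(u,v,k)\longmapsto\big(\partial_xf\,u,\ \lambda\,\partial_x\tilde f\,u+\partial_y\tilde f\,v,\ k\big).
\end{equation}
Choose a linear splitting $\fk=\g\oplus\h$, and write $a=a^\ba+a^\ve$ for $a\in\fa$, with $a^\ba\in B\oplus\g$ and $a^\ve\in F\oplus\h$. Then $S'q$ is again a linear projection, with fibre coordinates $(y,a^\ve)$. We obtain coordinates on $S'^2E=E\times\fa^3$ and $S'^3E=E\times\fa^7$ as in Section~\ref{sec:lie}. By~\eqref{eq:rule}, there is just one change in the calculus of that section: \emph{the derivative of a fibre coordinate with respect to a base coordinate is multiplied by $\lambda$}.

\emph{The lift.} We have $l'(a)=(0,0,\Lambda a)$ with $\Lambda$ linear. The lift $l'$ lies over $l$ and restricts to the lift of $\bV$. Use naturality along the projection from $q$ to $F\to\ast$, and apply Lemma~\ref{lem:natural}(i) to the objects $F\to\ast$. This gives
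\[
\Lambda(u,v,k)=(u,v,k+\tau\pi k)
\]
for a fixed linear map $\tau\colon\g\to\h$.

Suppose that $\bS$ is non-trivial, and consider the morphism from $\id_\R$ to $\R\to\ast$ which is the identity on total spaces. By~\eqref{eq:rule}, its image under $S'$ sends $u$ to $v=\lambda u$. Its image under $S'^2$ sends $(0,0,u)$ to $(0,0,\lambda^2u)$. Naturality of $l'$ gives $\lambda^2=\lambda$. So in all cases $\lambda\in\{0,1\}$.

If $\lambda=1$, the last coordinates of the two sides of~\eqref{eq:ll} are $\Lambda^2a$ and $\Lambda a$, whence $\Lambda=\id$. If $\lambda=0$, replace the coordinates $(g,h)$ on $\fk=\g\oplus\h$ by $(g,h+\tau g)$. By~\eqref{eq:rule}, this leaves the last coordinate of $S'^2E$ unchanged, so in the new splitting $\Lambda=\id$. In both cases $l'(a)=(0,0,a)$.

\emph{The flip.} The proof of Lemma~\ref{lem:flip}(i) gives $c'(a,b,w)=(b,a,w+\beta(a,b))$ with $\beta$ skew and bilinear. Since $c'$ lies over $c$, the $B$-component of $\beta$ vanishes. Projecting to $F\to\ast$ and applying Lemma~\ref{lem:natural}(ii), we find
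\[
\beta\big((u,v,k),(u',v',k')\big)=\big(0,\ \chi(k)v'-\chi(k')v,\ [k,k']\big).
\]
Here $\chi\in\fk^*$, and the skew operation on $\fk$ lies over the bracket of $\g$ and restricts to that of $\h$.

We repeat the calculation of Lemma~\ref{lem:flip}(ii). Two terms change. The derivative $\beta(a,b)$ contributed by $S'c'$ becomes $\beta(a,b)-(1-\lambda)\beta(a,b^\ba)^\ve$. The term $\chi(a)b$ contributed by $c'_{S'}$ becomes $\chi(a)b^\ve$, since $\chi$ now acts only on fibre directions. Thus~\eqref{eq:lc} reads
\[
\chi(a)\,b^\ve=(1-\lambda)\,\beta(a,b^\ba)^\ve\qquad\text{for all }a,b.
\]
Taking $b^\ba=0$ gives $\chi=0$, and then the right side vanishes as well.

If $\lambda=1$, then $S'E=TE\times\fk$ and the formulas are those of Section~\ref{sec:lie}. By Lemma~\ref{lem:flip}(iii), $\fk$ is a Lie algebra, and the structure is $\bT^\pi$. If $\lambda=0$, then $[k,g]$ has no $\h$-component for $k\in\fk$ and $g\in\g$. So $\fk$ is the direct product of the Lie algebras $\g$ and $\h$. Moreover $S'E=SM\times_MVE$, and the structure is $\mathrm{Red}(\bS,\bV)$.

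\emph{Uniqueness.} The base and vertical structures are invariants. The morphism from $\id_\R$ to $\R\to\ast$ considered above induces a bijection of total spaces for $\bT^\pi$, but not for $\mathrm{Red}(\bT^\g,\bT^\h)$. This separates the two families. Finally, let $(\alpha,\alpha')\colon\bT^\pi\to\bT^{\tilde\pi}$ be an isomorphism. By naturality along the morphism from $q$ to $E\to\ast$, the action of $\alpha'_q$ on total spaces depends only on $E$. It therefore defines an isomorphism $\bT^\fk\to\bT^{\tilde\fk}$ over $\alpha$. By Theorem~\ref{thm:main}(ii), this is an isomorphism between $\pi$ and $\tilde\pi$.
\end{proof}

\begin{corollary}\label{cor:loss}
The tangent fibration structures on $\Pi$ with base structure $\bT^\g$ and vertical structure $\bT^\h$ all have isomorphic indexed tangent categories. Up to isomorphism, they are the reduced Grothendieck construction and one further structure for each isomorphism class of short exact sequences of Lie algebras
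\[
0\to\h\to\fk\to\g\to0.
\]
If the base or the vertical structure is trivial, only the reduced construction occurs. Exactly five structures, up to isomorphism, preserve the terminal object of $\Sub$: the usual one and four reduced ones.
\end{corollary}

Here isomorphisms of sequences may act non-trivially on $\g$ and $\h$. For example, the abelian and the Heisenberg extensions of $\R^2$ by $\R$ give non-isomorphic tangent fibrations with the same indexed tangent category.

\subsection{The dual fibration}
The \textbf{dual} of $\Pi$ is obtained by replacing each fibre with its opposite category. Its fibres admit no analogue of the vertical bundle.

\begin{proposition}\label{prop:dual}
Every tangent structure on $\Man^{\mathrm{op}}$ is trivial. Consequently, every tangent fibration structure on the dual of $\Pi$ induces the trivial structure on each fibre.
\end{proposition}
\begin{proof}
Read in $\Man$, such a structure gives maps $p\colon M\to SM$ and $z\colon SM\to M$ with $zp=\id$, a pushout $P$ of $p$ along itself, and a map $s\colon SM\to P$. The maps $r_1=[\id,pz]$ and $r_2=[pz,\id]$ from $P$ to $SM$ satisfy $r_1s=r_2s=\id$. The two copies of $SM$ have dense union in $P$, since otherwise a bump function would contradict the universal property. The image of $p$ is closed, so $r_1^{-1}(pM)\cup r_2^{-1}(pM)$ is closed. It contains both copies and is therefore all of $P$. Evaluating on $s(v)$ shows that every $v\in SM$ lies in $pM$. Hence $p$ is invertible.

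For the dual fibration, substitution along points preserves the tangent structures of the fibres. So each projection is a map of submersions over $M$ which is a diffeomorphism over every point, and is thus a diffeomorphism.
\end{proof}

\section{Conclusions}\label{sec:end}
On smooth manifolds, the axioms of a tangent category force locality, real scalars, and the usual notion of derivative, unless the structure is trivial. The only freedom they leave is the tangent bundle of the point. Our results are the following.
\begin{description}
\item[Theorem~\ref{thm:vb}] Every abstract tangent bundle on $\Man$ is a vector bundle.
\item[Theorem~\ref{thm:main}] Non-trivial tangent structures on $\Man$ correspond to Lie algebras, with the usual structure corresponding to zero.
\item[Theorem~\ref{thm:fib}] Tangent fibration structures on submersions are reduced Grothendieck constructions or come from extensions of Lie algebras.
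\item[Proposition~\ref{prop:dual}] The dual of the fibration of submersions has only fibrewise trivial tangent fibration structures.
\end{description}

\subsection{Future work}
The proof uses cut-off functions, finite-dimensionality, and manifolds of infinite topological type. It therefore leaves open the classification for complex manifolds, for infinite-dimensional manifolds, and for schemes without a representability hypothesis. For manifolds with finitely generated homology, Example~\ref{ex:torus} suggests asking whether every tangent structure is assembled from a structure $\bT^\g$ and a homotopy-invariant one. Finally, Corollary~\ref{cor:loss} suggests that over a general base, tangent fibrations with prescribed fibres should be governed by a non-abelian extension theory for Lie algebroids.

\begin{thebibliography}{KMS93}
\bibitem[BM19]{BM} M.~Burke and B.~MacAdam, \emph{Involution algebroids: a generalisation of Lie algebroids for tangent categories}, arXiv:1904.06594.
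\bibitem[CC14]{CC14} J.~R.~B.~Cockett and G.~S.~H.~Cruttwell, \emph{Differential structure, tangent structure, and SDG}, Appl. Categ. Structures 22 (2014), 331--417.
\bibitem[CC18]{CC18} J.~R.~B.~Cockett and G.~S.~H.~Cruttwell, \emph{Differential bundles and fibrations for tangent categories}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. 59 (2018); arXiv:1606.08379.
\bibitem[Eck86]{Eck} D.~J.~Eck, \emph{Product-preserving functors on smooth manifolds}, J. Pure Appl. Algebra 42 (1986).
\bibitem[ET79]{ET} D.~B.~A.~Epstein and W.~P.~Thurston, \emph{Transformation groups and natural bundles}, Proc. London Math. Soc. (3) 38 (1979).
\bibitem[ILV25]{ILV} S.~Ikonicoff, J.-S.~P.~Lemay, and T.~Van der Linden, \emph{From abelianization to tangent categories}, preprint, 2025.
\bibitem[KM87]{KM} G.~Kainz and P.~W.~Michor, \emph{Natural transformations in differential geometry}, Czechoslovak Math. J. 37 (1987).
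\bibitem[KMS93]{KMS} I.~Kol\'a\v r, P.~W.~Michor, and J.~Slov\'ak, \emph{Natural operations in differential geometry}, Springer, 1993.
\bibitem[Lan23]{Lan} M.~Lanfranchi, \emph{The Grothendieck construction in the context of tangent categories}, arXiv preprint, November 2023.
\bibitem[LL25]{LL} M.~Lanfranchi and J.-S.~P.~Lemay, \emph{Representable tangent structures for affine schemes}, arXiv:2505.09080.
\bibitem[Luc88]{Luc} O.~O.~Luciano, \emph{Categories of multiplicative functors and Weil's infinitely near points}, Nagoya Math. J. 109 (1988).
\bibitem[Mac23]{Mac} B.~MacAdam, \emph{The functorial semantics of Lie theory}, arXiv:2301.00305.
\bibitem[Mik96]{Mik} W.~M.~Mikulski, \emph{Product preserving bundle functors on fibered manifolds}, Arch. Math. (Brno) 32 (1996).
\bibitem[Ros84]{Ros} J.~Rosick\'y, \emph{Abstract tangent functors}, Diagrammes 12 (1984), JR1--JR11.
\bibitem[Sch26]{Sch} F.~Schwarz, \emph{The dimension of the tangent bundle and the universality of the vertical lift}, arXiv:2602.15807.
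\end{thebibliography}

\end{document}
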